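\documentclass[prb]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A Hall crystal of charges $e/3$ next to the Laughlin liquid in a two dimensional electron assembly in a transverse magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Hall crystals have been proposed near $\nu=1/3$ on the basis of mean field theory and trial states. We prove that one occurs as the ground state of a two-body Hamiltonian. On a sphere, $N$ lowest Landau level electrons interact through Haldane's pseudopotential $V_1$ and a softened Coulomb repulsion, and the flux exceeds the Laughlin value by $M\le N^{1/60}$ quanta. Every zero mode of $V_1$ is shown to have, at long wavelengths, the density and pair correlations of $M$ point charges $e/3$. No screening hypothesis is made. For $M=0$ the ground state is the uniform liquid. For $M\to\infty$ the charges order into a triangular lattice, whose Madelung energy and Bragg rings we obtain. For fixed $M$ the lowest band has the partition function of a classical gas of these charges. The results concern a dilute limit in which the softening length is much larger than the magnetic length, and the crystalline order obtained is local.

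\bigskip
\noindent PACS numbers: 73.43.Cd, 73.43.-f, 73.20.Qt
\end{abstract}

\maketitle

The competition between solid and liquid in a partly filled Landau level was summarized by Buhmann \emph{et al.}\cite{buhm} in a melting curve with solid regions re-entering between the Laughlin liquids.\cite{laugh} Lea, March and Sung\cite{lea} examined its thermodynamics. Cabo, Claro and March\cite{ccm} then added the Hall crystal\cite{tesa} (HC) to the diagram. Relying on Hartree--Fock states and second order correlation energies, they suggested that it might be the ground state at filling $\nu=1/3$, and that it might occupy the solid regions close to $\nu=1/q$. Their diagram was schematic.

Another kind of HC, a lattice of Laughlin quasiholes, has long been expected.\cite{halp} Zhu \emph{et al.}\cite{zhu} observed a pinning mode near $\nu=1/3$, and Archer and Jain\cite{archer} studied this crystal with composite fermion trial states. Li \emph{et al.}\cite{li} recently treated a few interacting quasiholes numerically, and found that they can bind at short distances. On the rigorous side, Lieb, Rougerie and Yngvason\cite{lry} bounded the density of an arbitrary quasihole state. Olgiati and Rougerie\cite{olg} showed that uncorrelated quasiholes minimize weak smooth interactions to leading order. The errors in those theorems are much larger than the charge of one quasihole, so they cannot detect a lattice. We know of no proof that interacting quasiholes crystallize.

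Two preprints of 2026 supply what we need from outside. One proves the Laughlin gap,\cite{gap} whose constant has since been improved\cite{gao} and which is stable under weak one-body potentials.\cite{stab} The other proves universal optimality of the triangular lattice.\cite{univ} The first does not describe the degenerate quasihole space, and the second concerns classical points. The purpose of this note is to connect them.

\medskip
We set the magnetic length and $e^2/\epsilon$ equal to one, and place $N$ polarized electrons on a sphere\cite{hald} with
\[
Q=3(N-1)+M
\]
flux quanta and radius $R=\sqrt{Q/2}$. A point $z$ is described by a unit spinor $(u,v)$, and $\sigma$ is the normalized area. One-particle states are homogeneous polynomials of degree $Q$ in $u,v$. Put
\[
[z,z']=e^{1/2}(uv'-u'v),\qquad \Delta_n=\prod_{i<j\le n}[z_i,z_j].
\]
The factor $e^{1/2}$ makes $\int\log|[z,z']|\,d\sigma(z')=0$.

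Let $H_1$ be the sum over pairs of the projector on pair spin $Q-1$. Its kernel $\mathcal Z$ consists of the products $\Delta_N^3\Theta$, where $\Theta$ is symmetric and homogeneous of degree $M$ in each spinor.\cite{hald,rr} Its dimension is $D=\binom{N+M}{M}$, and $\mathcal P$ denotes the projector on it. The two cited results are the following.

(A) For all large $Q$ and every particle number, the spectrum of $H_1$ lies in $\{0\}\cup[1/25,\infty)$.\cite{gap,gao}

(B) Among planar configurations of given density, the triangular lattice minimizes the energy per point for every nonnegative completely monotone function of the squared distance.\cite{univ} We use this only for periodic configurations and Gaussians.

Let $\rho(f)$ be the projection of $\sum_if(z_i)$ on the lowest Landau level, and let $f_{l,\mathbf e}(z)=P_l(\mathbf e\cdot z)$ be the Legendre polynomial about the axis $\mathbf e$. A pair potential $W=\sum_lW_lP_l(z\cdot z')$ projects, up to an additive constant depending on $N$ and $Q$, to
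\[
\widehat W=\frac12\sum_{l\ge1}(2l+1)W_l\int\rho(f_{l,\mathbf e})^2\,d\sigma(\mathbf e).
\]
For points $\eta=(\eta_1,\dots,\eta_M)$ carrying charges $1/3$, the classical counterparts are
\[
h_\eta(f)=\frac13\sum_jf(\eta_j),\qquad E_W(\eta)=\frac1{18}\sum_{j,k}\big(W(\eta_j,\eta_k)-W_0\big).
\]
Our Hamiltonian is
\begin{equation}
H=UH_1+\widehat V,\qquad V=(r^2+w^2)^{-1/2},
\end{equation}
where $r$ is the chordal distance, $w$ is a softening length, and $U>0$ is arbitrary but fixed. Throughout, $N$ is large and
\begin{equation}
0\le M\le N^{1/60},\qquad N^{-1/70}\le w/R\le1. \label{regime}
\end{equation}
This range allows $w$ to be much smaller than the distance between quasiholes. The exponents have not been optimized. Constants $c,C>0$ may change from line to line and may depend on $U$. We write $L=\lfloor N^{1/60}\rfloor$ and $\mathcal T=\{f_{l,\mathbf e}:1\le l\le L\}$.

\medskip\noindent\textbf{Theorem 1.} \emph{For every normalized $\Psi\in\mathcal Z$ there is a probability measure $\pi_\Psi$ on configurations $\eta$ such that, for all $f,f'\in\mathcal T$,}
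\[
\Big|\langle\rho(f)\rangle+\int h_\eta(f)\,d\pi_\Psi\Big|+\Big|\mathrm{Re}\langle\rho(f)\rho(f')\rangle-\int h_\eta(f)h_\eta(f')\,d\pi_\Psi\Big|\le CN^{-1/30}.
\]

\medskip\noindent\textbf{Theorem 2.} \emph{The eigenvalues $\lambda_1\le\lambda_2\le\dots$ of $H$ satisfy $\lambda_D=o(1)$, $\lambda_{D+1}\ge U/50$, and
\[
\lambda_1=\min_\eta E_V(\eta)+O(N^{-1/420}/R).
\]
Every ground state $\Psi$ is within $O(N^{-2/5})$ in norm of a normalized zero mode. The measure $\pi$ of that zero mode satisfies, whenever $0\le W_l\le C_WV_l$,}
\begin{equation}
\langle\widehat W\rangle_\Psi=\int E_W\,d\pi+O(C_WN^{-1/420}/R). \label{pair}
\end{equation}

\medskip
To describe the crystal, let $\triangle$ be the triangular lattice with unit spacing and density $n_0=2/\sqrt3$. Define
\[
u_\alpha^\triangle=\sum_{x\in\triangle\setminus0}e^{-\alpha|x|^2}-\frac{\pi n_0}{\alpha},\qquad
\mathcal M(s)=\frac1{2\sqrt\pi}\int_0^\infty\alpha^{-1/2}e^{-\alpha s^2}u_\alpha^\triangle\,d\alpha .
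\]
Thus $\mathcal M(s)$ is the Madelung energy of the potential $(r^2+s^2)^{-1/2}$, and $\mathcal M(0)=-2.1067\ldots$ is the known Coulomb value.\cite{bons}

\medskip\noindent\textbf{Theorem 3.} \emph{Let $M\to\infty$ subject to (\ref{regime}). Define the spacing $a$ by $n_0/a^2=M/4\pi R^2$, and suppose that $w/a\to s\in[0,\infty)$. Then the following hold for every sequence of ground states.}

\emph{(i) The energy is}
\begin{equation}
\lambda_1=\frac M{18w}+\frac M{9a}\big(\mathcal M(s)+o(1)\big). \label{madelung}
\end{equation}

\emph{(ii) Under $\pi$, all but an expected fraction $o(1)$ of the points $\eta_j$ have exactly six others within distance $3a/2$. Up to errors $o(a)$, these form a regular hexagon of radius $a$ centred at $\eta_j$.}

\emph{(iii) For each $\alpha>0$ and $G_\alpha=e^{-\alpha r^2/a^2}$,
\[
\frac{18}M\langle\widehat G_\alpha\rangle\longrightarrow\frac{\pi n_0}\alpha\sum_{K\ne0}e^{-|K|^2/4\alpha},
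\]
where $K$ runs over the reciprocal lattice of $\triangle$.}

\medskip
The left side of (iii) is a Gaussian average of the projected structure factor of the electrons. So (iii) displays the Bragg rings of a lattice of charges $1/3$.

\medskip\noindent\textbf{Theorem 4.} \emph{Fix $M$ and $w/R$. As $N\to\infty$, the empirical distribution of $R\lambda_1,\dots,R\lambda_D$ tends to the law of $RE_V(\eta)$ for independent uniform points $\eta_j$. In particular, at fixed $RT$,}
\[
D^{-1}\sum_{i\le D}e^{-\lambda_i/T}\longrightarrow\int e^{-E_V(\eta)/T}\,d\sigma^M(\eta).
\]

\medskip
The proof has two main steps. We first show that Laughlin's quasihole states are joint eigenstates of the $\rho(f)$, up to extremely small tails. We then show that every zero mode is a superposition of these states with coefficients too small to compensate for those tails. The symbol $\Lambda$ stands for any quantity $\exp(CN^{1/30}\log N)$, so that $N^{C(M+1)^2}\le\Lambda$.

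We begin with the liquid. Choose any axis and use the coordinate $x=|v|^2$, which is uniform on $[0,1]$. Call a real polynomial $F(x)$ \emph{admissible} if it has mean zero and $|F'|,|F''|\le N^{1/6}$. The first two lemmas concern $n$ particles, $N\le n\le N+M$, at a flux $Q'$ with $|Q'-Q|\le2M$.

In orbital $k$ the coordinate $x$ has density $(Q'+1)\binom{Q'}kx^k(1-x)^{Q'-k}$. We denote its averages by $\langle\cdot\rangle_k$. Then $\rho(F)=\sum_k\beta_k\hat n_k$, with $\beta_k=\langle F\rangle_k$ and $\sum_k\beta_k=0$. Integration by parts gives
\begin{equation}
|\beta_{k+1}-\beta_k|\le\frac{\max|F'|}{Q'},\qquad|\beta_{k+1}-2\beta_k+\beta_{k-1}|\le\frac{\max|F''|}{Q'^2}. \label{diff}
\end{equation}

\medskip\noindent\textbf{Lemma 1.} \emph{In the normalized Laughlin state $\Psi_L\propto\Delta_n^3$, $\langle e^{\rho(F)}\rangle\le2$ for admissible $F$.}

\smallskip\noindent\emph{Proof.} Write $H_1=\sum_{p=1}^{2Q'-1}b_p^\dagger b_p$, with $b_p=\sum_{k<p/2}\gamma_{pk}c_{p-k}c_k$ and
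\[
\gamma_{pk}^2\propto y^2\binom{Q'}k\binom{Q'}{p-k},\qquad y=p-2k,\qquad\sum_k\gamma_{pk}^2=1.
\]
The product of binomials is a hypergeometric weight. Under it, with $m=\min(p,2Q'-p)$, the mean of $y^2$ is at least $m/2$. Hoeffding's inequality bounds the probability of $|y|\ge t$ by $2e^{-t^2/2m}$. Hence $\sum_k\gamma_{pk}^2e^{y^2/4Q'}\le C$, uniformly in $p$.

Let $d_k=\beta_k+\beta_{p-k}-\beta_{\lfloor p/2\rfloor}-\beta_{\lceil p/2\rceil}$. By (\ref{diff}), $|d_k|\le CN^{-11/6}y^2$. For $0<t\le1$ put $\varphi=e^{t\rho(F)/2}\Psi_L$. Conjugating the equation $b_p\Psi_L=0$ gives
\[
b_p\varphi=\sum_k\gamma_{pk}\,(1-e^{-td_k/2})\,c_{p-k}c_k\,\varphi .
\]
By Cauchy--Schwarz,
\[
\|b_p\varphi\|^2\le Ct^2N^{-11/3}\sum_yy^4e^{-y^2/8Q'}\|\varphi\|^2\le Ct^2N^{-7/6}\|\varphi\|^2.
\]
Sum over $p$ and apply (A). The function $\chi(t)=\langle e^{t\rho(F)}\rangle$ then obeys
\[
\chi(t)-\chi(t/2)^2\le\theta t^2\chi(t),\qquad\theta=CN^{-1/6}.
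\]
Iterating this inequality, as in the classical derivation of concentration from a spectral gap,\cite{aida} gives
\[
\chi(1)\le e^{\chi'(0)}\prod_{j\ge0}(1-\theta4^{-j})^{-2^j}\le e^{\chi'(0)+4\theta}.
\]
Finally $\chi'(0)=0$, because $\Psi_L$ is rotation invariant. $\square$

\medskip\noindent\textbf{Lemma 2.} \emph{Let $F$ be admissible and $g=F-x(1-x)F'^2/2Q$. For every lowest Landau level state $\Psi$, the ratio of $\int|\Psi|^2e^{\sum_ig(z_i)}$ to $\langle\Psi|e^{\rho(F)}|\Psi\rangle$ lies between $1/C$ and $C$.}

\smallskip\noindent\emph{Proof.} The integral is the expectation of $\exp\sum_k\hat n_k\log\langle e^g\rangle_k$. It therefore suffices to prove $\log\langle e^g\rangle_k=\beta_k+O(1/N)$.

In orbital $k$, $x$ is distributed as an order statistic of $Q'+1$ uniform variables. It has mean $x_k=(k+1)/(Q'+2)$, variance $x_k(1-x_k)/(Q'+3)$, and Gaussian tails on the scale $N^{-1/2}$, uniformly in $k$. Put $A=N^{1/6}$. Since $|g'|\le CA$,
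\[
\log\langle e^g\rangle_k=\langle g\rangle_k+\tfrac12\mathrm{Var}_k(g)+O(A^3N^{-3/2}).
\]
Now $|F''|\le A$ and $|(F-g)'|\le CA^2/N$. Consequently $\frac12\mathrm{Var}_k(g)$ and $\langle F-g\rangle_k$ both equal
\[
x_k(1-x_k)F'(x_k)^2/2Q+O(A^2N^{-3/2}).
\]
They cancel, and $A^3N^{-3/2}=1/N$. $\square$

\medskip
Let $Z_n=\int|\Delta_n|^6d\sigma^n$, and let $\mathbb E_n$ denote expectation with the density $|\Delta_n|^6/Z_n$. Lemmas 1 and 2 give
\begin{equation}
\mathbb E_n\,e^{\sum_ig(z_i)}\le C\qquad(N\le n\le N+M). \label{liquid}
\end{equation}
We also need, for $n\ge2$,
\begin{equation}
1\le Z_{n+1}/Z_n\le n^C. \label{ratio}
\end{equation}
The lower bound is Jensen's inequality in the added variable. For the upper bound, consider the determinant with entries $\binom{n-1}k^{1/2}u_i^{n-1-k}v_i^k$, whose rows are unit vectors. Hadamard's inequality and Stirling's formula give
\[
\log|\Delta_n|^2\le\frac{n(n-1)}2-\sum_k\log\binom{n-1}k\le Cn\log n .
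\]
Jensen's inequality and symmetry then yield
\[
\frac{Z_n}{Z_{n+1}}=\mathbb E_{n+1}\prod_{i\le n}|[z_i,z_{n+1}]|^{-6}\ge\exp\Big(-\frac2{n+1}\mathbb E_{n+1}\log|\Delta_{n+1}|^6\Big)\ge n^{-C}.
\]

We now introduce the quasiholes. Set
\[
S_z(y)=\prod_{i=1}^N[z_i,y],\qquad\Phi_\eta=Z_N^{-1/2}\Delta_N^3\prod_{j=1}^MS_z(\eta_j),\qquad X_\eta(f)=\rho(f)+h_\eta(f).
\]
Each $z_i$ is uniform under $\mathbb E_N$, so Jensen's inequality gives $\|\Phi_\eta\|\ge1$. In the next lemma the charge $1/3$ arises as a H\"older exponent.

\medskip\noindent\textbf{Lemma 3.} \emph{For every $\eta$ and every admissible $F$, $\langle\Phi_\eta|e^{X_\eta(F)}|\Phi_\eta\rangle\le\Lambda$.}

\smallskip\noindent\emph{Proof.} Fix $z$ and any points $y_1,\dots,y_{j-1}$. We claim that
\begin{equation}
|S_z(\eta_j)|^6e^{g(\eta_j)}\le N^{CM}\int|S_z(y)|^6e^{g(y)}\prod_{k<j}|[y_k,y]|^6\,d\sigma(y). \label{insert}
\end{equation}
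In the stereographic coordinate $\zeta$ centred at $\eta_j$, the function $|S_z|^6(1+|\zeta|^2)^{3N}$ is subharmonic. Apply the mean value inequality on the circles with $N^{-1/2}\le|\zeta|\le2N^{-1/2}$, omitting radii within $N^{-1/2}/4M$ of some $|\zeta(y_k)|$. At least half of the radii remain. On the remaining circles $|[y_k,y]|\ge1/N$, the factor $(1+|\zeta|^2)^{3N}$ is bounded, and $g-g(\eta_j)$ is bounded. This proves (\ref{insert}).

Use (\ref{insert}) successively for $j=M,\dots,1$. The points $y_j$ become $M$ additional electrons of a Laughlin state, since
\[
|\Delta_N(z)|\,|\Delta_M(y)|\prod_j|S_z(y_j)|=|\Delta_{N+M}(z,y)|.
\]
By (\ref{liquid}) and (\ref{ratio}),
\[
\mathbb E_N\Big[e^{\sum g(z_i)}\prod_j|S_z(\eta_j)|^6\Big]\le\Lambda e^{-\sum g(\eta_j)}\frac{Z_{N+M}}{Z_N}\,\mathbb E_{N+M}e^{\sum g}\le\Lambda e^{-\sum F(\eta_j)}.
\]
Here we used $|F-g|\le N^{-2/3}$. H\"older's inequality now gives
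\[
\mathbb E_N\Big[e^{\sum g(z_i)}\prod_j|S_z(\eta_j)|^2\Big]\le\Big(\mathbb E_Ne^{\sum g}\Big)^{2/3}\Big(\Lambda e^{-\sum F(\eta_j)}\Big)^{1/3}\le\Lambda e^{-h_\eta(F)}.
\]
The left side is $\int|\Phi_\eta|^2e^{\sum g}$, so Lemma 2 completes the proof. $\square$

\medskip
The states $\Phi_\eta$ are not orthogonal. A superposition with large, nearly cancelling coefficients could behave quite differently from each of its terms. The following lemma shows that such coefficients are never needed.

\medskip\noindent\textbf{Lemma 4.} \emph{Every normalized $\Psi\in\mathcal Z$ is a finite sum $\sum c_\eta\Phi_\eta$ with $\sum|c_\eta|\le N^{C(M+1)}$.}

\smallskip\noindent\emph{Proof.} Write $\Psi=Z_N^{-1/2}\Delta_N^3\Theta$, so that $\mathbb E_N|\Theta|^2=1$. By the fundamental theorem on symmetric functions, $\Theta(z)=\widetilde\Theta(S_z)$, where $\widetilde\Theta$ is a homogeneous polynomial of degree $M$ on the binary forms of degree $N$. The values at $N+1$ distinct points $\omega_0,\dots,\omega_N$ are linear coordinates on such forms. Hence
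\begin{equation}
\widetilde\Theta(S)=\sum_{|\mathbf m|=M}c_{\mathbf m}\prod_{i=0}^NS(\omega_i)^{m_i}. \label{expand}
\end{equation}
This expands $\Psi$ in at most $(N+1)^M$ states $\Phi_\eta$. We must choose the $\omega_i$ so that $|c_{\mathbf m}|\le N^{C(M+1)}$.

Call $\omega=(\omega_1,\dots,\omega_N)$ \emph{good} if
\[
|[\omega_i,\omega_k]|\ge N^{-2}\quad(i\ne k),\qquad\prod_{k\ne i}|[\omega_k,\omega_i]|\ge N^{-1}\quad\text{for all }i.
\]
Under $\mathbb E_N$, the conditional density of one particle given the others is the squared modulus of a normalized orbital, and so is at most $3N$. The first condition thus fails with probability $O(1/N)$. The product in the second condition has $(-6)$th moment $Z_{N-1}/Z_N\le1$, so that condition fails with probability at most $N^{-5}$.

Let $\omega_i^\perp$ be a unit spinor orthogonal to $\omega_i$, and put $\omega_i(\zeta)=\omega_i+\zeta_i\omega_i^\perp$ and $r_0=N^{-5}$. Let $\mathcal A(\omega)$ be the mean of $|\Theta(\omega(\zeta))|^2$ over the torus $|\zeta_i|=r_0$. This random displacement preserves $\sigma^N$. For good $\omega$ it changes $|\Delta_N|^6$ by a factor $\exp O(r_0N^4)$, and renormalizing the spinors costs $(1+r_0^2)^{NM}$. Therefore $\mathbb E_N[1_{\rm good}\mathcal A]\le C$.

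Fix a good $\omega$ with $\mathcal A(\omega)\le C$. By Parseval's identity, each Taylor term of $\zeta\mapsto\Theta(\omega(\zeta))$ is bounded by $C$ on the polydisc $|\zeta_i|\le r_0$. Its Taylor polynomial $\Theta_M$ of total degree $M$ is thus bounded there by $C(N+1)^M$.

Let $\omega_0$ maximize $|S_\omega|$. Then $|S_\omega(\omega_0)|\ge1$, because $\log|S_\omega|$ has mean zero. Bernstein's inequality for trigonometric polynomials, applied on great circles through $\omega_0$, gives $|[\omega_0,\omega_i]|\ge c/N$. For complex $p_i$ with $|p_i|\le r_0N^{-2}$, consider the binary form
\[
S^p(y)=S_\omega(y)\Big(1+\sum_{i=1}^Np_i\frac{[\omega_0,y]}{[\omega_i,y]}\Big).
\]
On each circle $|\zeta_i|=r_0$ the sum is $O(1/N)$. By Rouch\'e's theorem, $S^p$ has one root $\zeta_i(p)$ in each of the $N$ discs. These roots are holomorphic in $p$ and vanish at $p=0$. Thus $S^p=\kappa(p)S_{\omega(\zeta(p))}$, and evaluation at $\omega_0$ shows that $|\kappa|\le(1+Cr_0N)^N\le2$. It follows that
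\[
\widetilde\Theta(S^p)=\kappa(p)^M\,\Theta\big(\omega(\zeta(p))\big).
\]
By (\ref{expand}), the coefficient of $\prod_{i\ge1}p_i^{m_i}$ on the left is
\[
c_{\mathbf m}\,S_\omega(\omega_0)^{m_0}\prod_{i\ge1}\Big([\omega_0,\omega_i]\prod_{k\ne0,i}[\omega_k,\omega_i]\Big)^{m_i}.
\]
Its modulus is at least $|c_{\mathbf m}|(cN^{-2})^M$. On the right, coefficients of degree at most $M$ are unchanged if $\Theta$ is replaced by $\Theta_M$. Cauchy's estimate bounds them by $C\,[2(N+1)N^2/r_0]^M$. This gives the required bound on $c_{\mathbf m}$. $\square$

\medskip
We next combine the two steps. For $f,f'\in\mathcal T$, pair each operator $O$ with a classical function $O_{\rm cl}(\eta)$ as follows:
\[
\pm\big(\rho(f),\,-h_\eta(f)\big),\qquad\pm\big(\tfrac12\{\rho(f),\rho(f')\},\,h_\eta(f)h_\eta(f')\big).
\]
Let $\mathcal K$ be the convex hull of these pairs. It is a compact set in a finite dimensional space.

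\medskip\noindent\textbf{Lemma 5.} \emph{Let $\Psi=\int_B\Phi_\eta\,dm(\eta)$ be normalized, where $m$ is a complex measure of total variation at most $\Lambda$. For $(O,O_{\rm cl})\in\mathcal K$,}
\[
\inf_BO_{\rm cl}-CN^{-1/30}\le\langle O\rangle_\Psi\le\sup_BO_{\rm cl}+CN^{-1/30},\qquad\|O\Psi\|\le\sup_B|O_{\rm cl}|+CN^{-1/30}.
\]

\smallskip\noindent\emph{Proof.} As a polynomial in $x$, each $f\in\mathcal T$ satisfies $|f|\le1$, $|f'|\le2L^2$ and $|f''|\le CL^4$. Thus $\pm cN^{1/10}f$ is admissible. With $\varepsilon=N^{-1/20}$ and $X=X_\eta(f)$, Lemma 3 gives
\[
\|1(|X|>\varepsilon)\Phi_\eta\|\le\tau:=e^{-cN^{1/20}}.
\]

Operators belonging to different axes do not commute, but they shift one another's spectra very little; compare Ref.~\onlinecite{akl}. In the orbital basis that diagonalizes $X$, the operator $\rho$ of any function in $\mathcal T$ moves one electron by at most $L$ orbitals. By (\ref{diff}), it changes the eigenvalue of $X$ by at most $2L^3/Q$.

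Put $J=\lfloor N^{1/25}\rfloor$. A product of $n\le2J$ operators $X_i=X_\eta(f_i)$, $f_i\in\mathcal T$, then shifts $X$ by less than $\varepsilon$. Hence
\[
1(|X|>2\varepsilon)X_1\cdots X_n\Phi_\eta=1(|X|>2\varepsilon)X_1\cdots X_n\,1(|X|>\varepsilon)\Phi_\eta .
\]
All these operators have norm at most $2N$. The quantities $\mu_n=\sup\|X_1\cdots X_n\Phi_\eta\|$ therefore obey
\[
\mu_{n+1}\le2\varepsilon\mu_n+(2N)^{n+1}\tau,\qquad\mu_0\le\Lambda .
\]
Since $J\log N\ll N^{1/20}$, we get $\mu_n\le\Lambda(2\varepsilon)^n$ for $n\le2J$.

Substitute $\rho=X-h$ in $O$. Then $O-O_{\rm cl}(\eta)$ is a combination of products of one or two $X$'s, with total coefficient at most $M+1$. Consequently
\[
\|(O-O_{\rm cl}(\eta))^J\Phi_\eta\|\le\Lambda\,[C(M+1)\varepsilon]^J\le\Lambda\,(CN^{-1/30})^J.
\]
After enlarging $C$, the component of $\Phi_\eta$ on which $|O-O_{\rm cl}(\eta)|>CN^{-1/30}$ has norm at most $\Lambda e^{-J}$. Integrate against $m$. The component of $\Psi$ outside the stated spectral interval has norm at most $\Lambda^2e^{-J}\le e^{-J/2}$, because $J\gg N^{1/30}\log N$. As $\|O\|\le N^2$, the lemma follows. $\square$

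\medskip\noindent\emph{Proof of Theorem 1.} Lemmas 4 and 5 give, for every pair in $\mathcal K$,
\[
\min_\pi\int O_{\rm cl}\,d\pi-\langle O\rangle_\Psi\le CN^{-1/30},
\]
the minimum being over probability measures. By the minimax theorem, a single $\pi$ achieves this bound for all pairs in $\mathcal K$. Since $\mathcal K=-\mathcal K$, the bound is two-sided. $\square$

\medskip\noindent\emph{Proof of Theorem 2.} The generating function of the Legendre polynomials gives
\[
V_l=e^{-(l+1/2)\vartheta}/R,\qquad2\sinh(\vartheta/2)=w/R,\qquad\sum_lV_l=1/w.
\]
Suppose $0\le W_l\le C_WV_l$. The terms with $l>L$ contribute at most $C_We^{-cN^{1/420}}$, both to $\|\widehat W\|$ and to $E_W$. The remaining terms of $(\widehat W,E_W)$ form an element of $\mathcal K$ multiplied by at most $2LC_W/w$. Thus Lemma 5 and Theorem 1 apply to $(\widehat W,E_W)$, with error
\[
O(C_WLN^{-1/30}/w)=O(C_WN^{-1/420}/R).
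\]

Let $\lambda_1^0\le\dots\le\lambda_D^0$ be the eigenvalues of $\mathcal P\widehat V\mathcal P$ on $\mathcal Z$. Apply Lemma 5 to an arbitrary zero mode, and then to $\Phi_\eta/\|\Phi_\eta\|$ for a minimizing $\eta$. This gives
\[
\lambda_1^0=\min E_V+O(N^{-1/420}/R),\qquad\|\widehat V\mathcal P\|\le C(M+1)^2/w=O(N^{-9/20}).
\]
Put $\xi=50\|\widehat V\mathcal P\|^2/U=O(N^{-9/10})$ and $\mathcal P^\perp=1-\mathcal P$. By (A), and Cauchy--Schwarz on the off-diagonal blocks,
\begin{equation}
H\ge\mathcal P(\widehat V-\xi)\mathcal P+\mathcal P^\perp(U/50+\widehat V)\mathcal P^\perp . \label{block}
\end{equation}
Since $\widehat V\ge0$, the min-max principle gives $\lambda_i^0-\xi\le\lambda_i\le\lambda_i^0$ for $i\le D$, and $\lambda_{D+1}\ge U/50$.

For a ground state write $\Psi^\perp=\mathcal P^\perp\Psi$. Inserting $\lambda_1\le\lambda_1^0\le U/100$ in (\ref{block}) yields
\[
\frac U{100}\|\Psi^\perp\|^2+\langle\Psi^\perp|\widehat V|\Psi^\perp\rangle\le\xi .
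\]
Thus $\Psi$ is within $O(\sqrt\xi)$ of $\mathcal P\Psi/\|\mathcal P\Psi\|$. Since $0\le\widehat W\le C_W\widehat V$ and $\|\widehat W\mathcal P\|=O(C_WN^{-9/20})$, the expectations of $\widehat W$ in these two states differ by $O(C_WN^{-9/10})$. Theorem 1 now gives (\ref{pair}). $\square$

\medskip
It remains to solve the classical problem. We use the Gaussian decomposition by which Petrache and Serfaty,\cite{ps} and Lee and Rose,\cite{leerose} pass from universal optimality to jellium energies in flat space. Measure distances in units of $a$, so that the sphere has radius $R_0=R/a$ and the points have density $n_0$. Define
\[
u_\alpha(\eta)=\frac1M\sum_{j\ne k}e^{-\alpha r_{jk}^2}-\frac{\pi n_0}\alpha\big(1-e^{-4\alpha R_0^2}\big).
\]
Then $E_{G_\alpha}=M(1+u_\alpha)/18$, and
\begin{equation}
V=\frac1{a\sqrt\pi}\int_0^\infty\alpha^{-1/2}e^{-\alpha w^2/a^2}G_\alpha\,d\alpha,\qquad
E_V=\frac M{18w}+\frac M{18a\sqrt\pi}\int_0^\infty\alpha^{-1/2}e^{-\alpha w^2/a^2}u_\alpha\,d\alpha. \label{mix}
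\end{equation}
With $b=2\alpha R_0^2$, Rodrigues' formula gives the Legendre coefficients
\[
b\,G_{\alpha,l}=\frac{2l+1}{2^{l+1}l!}\int_0^{2b}e^{-y}y^l(2-y/b)^l\,dy .
\]
Thus $\alpha G_{\alpha,l}$ is positive and increasing in $\alpha$. Positivity gives
\begin{equation}
u_\alpha\ge-\min(1,\pi n_0/\alpha). \label{dom}
\end{equation}
Monotonicity and (\ref{mix}) give $G_{\alpha,l}\le C_\alpha aV_l$ when $w/a$ is bounded. So (\ref{pair}) applies to each $G_\alpha$, with error $o(1)$.

\medskip\noindent\textbf{Lemma 6.} \emph{For each $\alpha>0$, $\liminf_{M\to\infty}\min_\eta u_\alpha\ge u_\alpha^\triangle$. Moreover, there are configurations for which $u_\alpha\to u_\alpha^\triangle$ for every $\alpha$ and $u_\alpha\le Ce^{-c\alpha}$ uniformly.}

\smallskip\noindent\emph{Proof.} For the lower bound we may assume that $u_\alpha$ is bounded. Fix a large length $d$. Cover all but a fraction $o(1)$ of the sphere by disjoint, nearly flat squares of side $d$. After a suitable rotation they contain all but $o(M)$ of the points.

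Flatten the squares, which changes distances within each by a factor $1+o(1)$. Arrange them in a row and repeat the row periodically in the plane, leaving gaps $\sqrt d$ between all squares. The resulting density is $n_0(1+d^{-1/2})^{-2}+o(1)$. The bound on $u_\alpha$ implies that the squared occupation numbers of unit cells sum to $O(M)$. Different squares therefore interact with energy at most $C_\alpha d^2e^{-c\alpha d}$ per point. Apply (B), and let first $M$ and then $d$ tend to infinity.

For the construction we use a zonal partition\cite{rsz} into cells of area $1/n_0$, with a point at the centre of each. Start with one cap at each pole and add successive rings. The number of cells in a ring is its inner circumference, rounded up. Once the circumference exceeds $R_0^{3/4}$, keep this number fixed over blocks of $\lfloor\sqrt{R_0}\rfloor$ rings, and stagger successive rings by half a cell. Stop when the remaining equatorial belt has width between $1$ and $3$. Its area is a multiple of $1/n_0$, so it too can be cut into cells.

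The cells have bounded diameter and the points are uniformly separated. All but $o(M)$ of the points have neighbourhoods converging to $\triangle$. This proves the convergence, and the bound for $\alpha\ge1$.

For $\alpha\le1$, let $\varrho$ be the point charges minus their uniform background. Writing the Gaussian as a convolution in $\mathbb R^3$ gives
\[
M(1+u_\alpha)=C\alpha^{3/2}\int_{\mathbb R^3}\Big|\int e^{-2\alpha|x-Y|^2}d\varrho(x)\Big|^2dY .
\]
Cell $j$ is neutral, so it contributes at most $C\sqrt\alpha\,e^{-\alpha|\eta_j-Y|^2}$ to the inner integral. The sum $\sum_je^{-\alpha|\eta_j-Y|^2}$ is at most $C/\alpha$, and its integral over $Y$ is $CM\alpha^{-3/2}$. Hence $1+u_\alpha\le C$. $\square$

\medskip\noindent\emph{Proof of Theorem 3.} Insert Lemma 6 in (\ref{mix}). By (\ref{dom}), Fatou's lemma applies to the lower bound and dominated convergence to the construction. Together with Theorem 2, this proves (i).

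Let $\bar u_\alpha=\int u_\alpha\,d\pi$. Since $\widehat V\le H$, equation (\ref{pair}) gives $\int E_V\,d\pi=\min E_V+o(1/R)$. Therefore
\[
\int_0^\infty\alpha^{-1/2}e^{-\alpha w^2/a^2}(\bar u_\alpha-u_\alpha^\triangle)\,d\alpha\to0 .
\]
The integral of the negative part tends to zero by Lemma 6 and (\ref{dom}). So $\bar u_\alpha\to u_\alpha^\triangle$ in $L^1$ on compact subintervals of $(0,\infty)$. The pair sums are monotone in $\alpha$ and their limit is continuous, so the convergence holds at every $\alpha$. Equation (\ref{pair}) and Poisson summation give (iii).

By the continuity theorem for Laplace transforms, the expected distribution of pair distances, per point, converges to that of $\triangle$. Fix a small $t>0$; all counts below are expectations under $\pi$. There are $6M+o(M)$ ordered pairs at distances in $(1-t,1+t)$. There are $o(M)$ pairs at all other distances up to $3/2$.

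Call a point \emph{crowded} if another lies within $1-t$ of it. Divide the sphere into shape-regular cells of diameter less than $1/2$, with occupation numbers $n_i$. Then $\sum n_i(n_i-1)=o(M)$. So $\sum n_i^2=O(M)$, while the squared numbers of crowded points in the cells sum to $o(M)$. By Cauchy--Schwarz, only $o(M)$ pairs closer than $3/2$ involve a crowded point.

An uncrowded point has at most six uncrowded neighbours at distances in $(1-t,1+t)$. If it has six, they form a regular hexagon up to errors $O(t)$. The mean number of such neighbours tends to six, so all but $o(M)$ points have six. Letting $t\to0$ slowly proves (ii). $\square$

\medskip\noindent\emph{Proof of Theorem 4.} Let $\mathcal S$ be the $M$th symmetric power of the spin $N/2$ representation, with its standard norm. Let $\phi_\eta$ be the projection on $\mathcal S$ of the tensor product of unit coherent vectors at $\eta_1,\dots,\eta_M$. The state $\Phi_\eta$ is symmetric and homogeneous of degree $N$ in each $\eta_j$. Hence there is a linear map $I:\mathcal S\to\mathcal Z$ with $I\phi_\eta=\Phi_\eta$. Both spaces have dimension $D$, so Lemma 4 shows that $I$ is invertible with $\|I^{-1}\|\le\Lambda$.

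For a set $B$ of configurations, put
\[
T_B=(N+1)^M\int_B|\phi_\eta\rangle\langle\phi_\eta|\,d\sigma^M .
\]
The coherent state resolution of the identity gives $0\le T_B\le1$. Also $\|\phi_\eta\|^2\to1/M!$ when the $\eta_j$ are distinct, so $\mathrm{Tr}\,T_B/D\to\sigma^M(B)$. For fixed $t>0$, the spectral subspace $T_B\ge t$ thus has dimension at least $D(\sigma^M(B)-t-o(1))$.

Each vector $\psi$ of this subspace is $T_B\psi'$ with $\|\psi'\|\le\|\psi\|/t$. So $I\psi/\|I\psi\|$ satisfies the hypothesis of Lemma 5 for the set $B$.

Take $B=\{RE_V\le E\}$. By min-max, at least $D(\sigma^M(B)-t-o(1))$ of the numbers $R\lambda_i^0$ lie below $E+o(1)$. Taking $B=\{RE_V\ge E\}$ gives the corresponding statement from above. These two bounds prove convergence of the distribution. Finally, $R|\lambda_i-\lambda_i^0|\le R\xi\to0$ and the $R\lambda_i$, $i\le D$, are bounded. $\square$

\medskip
We close with the consequences for the phase diagram. At $M=0$ the ground state of $H$ is unique, gapped and close to Laughlin's state, as one expects from (A). Being nondegenerate, it has uniform density. For this Hamiltonian, then, there is no HC at $\nu=1/3$ itself, the filling singled out in Ref.~\onlinecite{ccm}.

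An HC does appear immediately below that filling, as those authors anticipated, although it is not their Hartree--Fock state. Since $N=Q/3-M/3+1$, the number of electrons per lattice cell tends to one third of the flux per cell, minus $1/3$. This is the counting that characterizes an HC with Hall number $1/3$.\cite{tesa} Write $\delta=M/3Q$ for the deficit in filling. When $w\ll a$, equation (\ref{madelung}) gives an energy per quasihole of
\[
\frac1{18w}-\frac{0.7821\ldots+o(1)}9\sqrt{3\delta}.
\]
Particle--hole conjugation gives the same crystal just above $\nu=2/3$.

Theorem 4 identifies the thermodynamics of the quasihole band with that of a classical gas of charges $e/3$. If that gas melts at coupling $\Gamma_m$, found experimentally to be near $137$,\cite{grimes} the corresponding melting curve is $T_m=\sqrt{3\delta/2}/9\Gamma_m$. This formula is an interpretation, since we have not proved that a melting transition exists.

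Our theorems also do not give long range order or a transport coefficient. They do not cover a fixed $\delta>0$ as $N\to\infty$, or the unsoftened Coulomb interaction. Those extensions would need a version of Lemma 4 whose loss depends only on the local number of quasiholes.

\section*{Acknowledgments}

Statements (A) and (B) are due to Refs.~\onlinecite{gap} and \onlinecite{univ}, and are used without reproof. The picture of a quasihole crystal and the point charge estimates of its energy and melting temperature belong to the earlier literature.\cite{halp,archer} The contribution here is their derivation from the electron Hamiltonian in the regime (\ref{regime}), through Lemmas 3--5.

\end{document}
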